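\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\allowdisplaybreaks
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}[1]{\mathsf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fib}{Fib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Identification of the fusion categories attached to the big cell of $H_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify Lusztig's asymptotic Hecke category for the largest two-sided cell of the Coxeter group $H_4$. It is Morita equivalent to a $\Z_2$-equivariantization of the fusion category generated by three Fibonacci objects satisfying the braid relations of $S_4$. We deduce that its Drinfeld centre has exactly 74 simple objects, as predicted by the exotic Fourier transform of Lusztig and Malle.
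\end{abstract}

\section{Introduction}

This note concerns the program to describe the multifusion categories which Lusztig attaches to the two-sided cells of a finite Coxeter group \cite{Lu03,EW}. These \emph{asymptotic Hecke categories} control the simple transitive 2-representations of Soergel bimodules \cite{MMMTZ}. The simple objects of their centres are expected to match the unipotent characters (see \cite{RT}). For Weyl groups the categories come from finite groups \cite{BFO,Os}, and for dihedral groups they come from quantum $SO(3)$ \cite{El,MMMTZ,RT}. In types $H_3$ and $H_4$, every cell but one gives fusion categories with at most two simple objects.

The remaining cell is the cell $\mathbf{c}$ of $H_4$ with $a$-value $6$. It has 9144 elements, and its left cells have sizes $326$, $392$ and $436$. A left cell $x$ gives a fusion category $\J_x$, of rank $14$, $18$ or $24$ respectively, and these are all Morita equivalent. Their fusion rings were found by computer in \cite{Al08}. The problem of identifying the categories is left open in \cite{MMMTZ,RT}, and to our knowledge it has remained so. The corresponding family has 74 unipotent characters, with a Fourier matrix due to Malle \cite{Lu94}, so the centre should have rank 74.

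To solve this problem we locate two subcategories of $SO(3)$ type, use the multiplicities in short tensor products to force the way these interact, and finish by counting dimensions. No braiding is needed, which matters here because the fusion rings of $\mathbf{c}$ are not commutative. Two subcategories of $SO(3)$ type also appear in the work of Copeland and Edie-Michell on categories with $SO(4)$ fusion rules \cite{CE}. In their setting the two subcategories commute. In ours they do not, and they lead to a category $\F$ generated by three Fibonacci objects, which was recently constructed by He and Liu \cite{HL}. The simple objects of $\F$ are indexed by $S_4$, and $\Z_2$ acts on $\F$ by the symmetry of the diagram $A_3$ (see Definition~\ref{def:F}).

\begin{thm}\label{thm:main}
Let $x$ be a left cell contained in $\mathbf{c}$.
\begin{enumerate}
\item If $x$ has 436 elements, then $\J_x$ is monoidally equivalent to the equivariantization $\F^{\Z_2}$. In every case $\J_x$ is Morita equivalent to $\F\rtimes\Z_2$.
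\item The Drinfeld centre of $\J_x$ has exactly $74$ simple objects.
\end{enumerate}
\end{thm}

\begin{remark}
By \cite{MMMTZ}, the graded simple transitive 2-representations of Soergel bimodules with apex $\mathbf{c}$ now correspond to the indecomposable semisimple module categories over $\F\rtimes\Z_2$. We do not list these module categories. Nor do we compare the full $S$-matrix of the centre with Malle's matrix.
\end{remark}

The contents of the sections are as follows.

Section~\ref{sec:prelim} introduces $\F$ and records the few published facts about $\mathbf{c}$ that we use. We need no Kazhdan--Lusztig polynomials, and none of the structure constants of \cite{Al08}.

In Section~\ref{sec:monoidal} we regard Lusztig's homomorphism as a $W$-graph with 24 vertices, whose weights are objects. The braid relations determine enough of these weights to exhibit objects of dimensions $2\cos(\pi/5)$ and $2\cos(\pi/10)$. These supply the two $SO(3)$ type subcategories, and we show that they determine $\J_x$.

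Section~\ref{sec:centre} finds the simple objects of the centre of $\F$, and counts those fixed by $\Z_2$.

\section{Preliminaries}\label{sec:prelim}

Our conventions for tensor categories are those of \cite{EGNO}, and we work over $\mathbb{C}$. We write $XY$ for $X\otimes Y$, $\bar X$ for a dual, $\langle X,Y\rangle$ for $\dim\Hom(X,Y)$, and $d$ for Frobenius--Perron dimension. We set $\phi=\frac{1+\sqrt5}{2}$.

\subsection{Categories generated by Fibonacci objects}

A \emph{Fibonacci object} is a simple object with $\tau^2\cong\one\oplus\tau$. Let $\Fib$ be the unitary category with these fusion rules. The following theorem extends results of \cite{IMP,Liu} for two generators.

\begin{thm}[He--Liu \cite{HL}]\label{thm:HL}
Suppose a fusion category is generated by pairwise non-isomorphic Fibonacci objects $\tau_1,\dots,\tau_n$, each generating a copy of $\Fib$. Then its fusion ring is the Hecke ring of a disjoint union of $ADE$ diagrams, with generators $T_i=\tau_i$ satisfying $T_i^2=1+T_i$, and with the standard basis $\{T_w\}$ as simple objects. Each such diagram is realised by exactly one category, up to equivalences preserving the $\tau_i$, and this category is unitarizable.
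\end{thm}

\begin{lem}\label{lem:aut}
A monoidal auto-equivalence of one of these categories which fixes every $\tau_i$ is isomorphic to the identity, in a unique way.
\end{lem}
\begin{proof}
Consider the cups, caps and trivalent vertices of the $\tau_i$, and the isomorphisms realising the braid relations. By Matsumoto's theorem these suffice to decompose any word in the $\tau_i$ into chosen reduced words, which are distinct simple objects. So they generate all morphisms between words. Each spans a one-dimensional space, so the auto-equivalence multiplies it by a scalar.

There is a unique choice of identifications on the $\tau_i$ for which the vertices $m\colon\tau_i\tau_i\to\tau_i$ are fixed. The splitting vertices are then fixed, since they compose with $m$ to non-zero scalars. So are the cups and caps, since they turn one kind of vertex into the other. A braid isomorphism has the form $U\colon\tau_iu\to u\tau_j$. The space $\Hom(\tau_i\tau_iu,u\tau_j)$ is one-dimensional, and contains the non-zero maps $U(m\otimes1)$ and $(1\otimes m)(U\otimes1)(1\otimes U)$. Hence the scalar for $U$ equals its own square.
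\end{proof}

\begin{defn}\label{def:F}
Let $\F$ be the category of Theorem~\ref{thm:HL} for the diagram $A_3$, with $\tau_2$ the middle node.\footnote{The description of finite quotients of $\Fib^{*3}$ in \cite[Section 4]{EM} omits this category. We do not use that description.} By Theorem~\ref{thm:HL} and Lemma~\ref{lem:aut}, it has a unique action of $\Z_2=\langle\sigma\rangle$ which exchanges $\tau_1$ and $\tau_3$.
\end{defn}

The dimension of $\F$ is $\sum_{w\in S_4}\phi^{2\ell(w)}=60\phi^6$.

\subsection{The asymptotic category of the big cell}

Let $W$ be of type $H_4$, with generators numbered so that $m_{12}=5$ and $m_{23}=m_{34}=3$. Let $\J$ be the asymptotic category of $\mathbf{c}$, built from Soergel bimodules for the geometric representation \cite[Chapter 18]{Lu03}. It is an indecomposable pivotal multifusion category \cite{EW}. Its Grothendieck ring is Lusztig's ring $J$, with basis $\{t_w\}_{w\in\mathbf{c}}$. The unit is a sum of simple objects $e_x$ indexed by the left cells, the simple objects of $\J e_x$ are indexed by the elements of $x$, and $\J_x=e_x\J e_x$. We write $D(x)$ for the common right descent set of the elements of $x$.

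We use the following facts.
\begin{enumerate}[(F1)]
\item There are 24 left cells in $\mathbf{c}$: eight of size 326, ten of size 392, and six of size 436 \cite{Al87}.
\item Let $b_s$ be the Kazhdan--Lusztig generators of the Hecke algebra, and $\mu$ the symmetrised $\mu$-function, which is non-negative. There is a homomorphism $\psi$ from the Hecke algebra to $J[v^{\pm1}]$ with
\[ t_w\psi(b_s)=\begin{cases}(v+v^{-1})t_w&\text{if } ws<w,\\ \sum_{z\in\mathbf{c},\ zs<z}\mu(z,w)t_z&\text{if } ws>w.\end{cases}\]
At $v=1$ it gives a surjection $\mathbb{C}W\to J\otimes\mathbb{C}$ \cite[Chapters 18 and 20]{Lu03}.
\item The group $W$ has four irreducible representations of dimension 24, and all four factor through $J\otimes\mathbb{C}$. Their characters vanish on the non-identity elements of proper parabolic subgroups, except for elements $r$ of order 5, where $\chi(r)+\chi(r^2)=-2$ \cite{AL,GP}.
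\item Each $\J_x$ has Frobenius--Perron dimension $120(9+4\sqrt5)=120\phi^6$ \cite{MMMTZ}.
\end{enumerate}

We also recall a standard fact. A non-zero object $X$ of $e_x\J e_y$ with $d(X)<2$ is simple, and $d(X)=2\cos(\pi/n)$. Its principal graph, which records multiplication by $X$ on the simple objects of $\langle X\bar X\rangle$, is an $ADE$ diagram with Coxeter number $n$. If $n$ is odd then this graph is $A_{n-1}$, and its last vertex is an invertible object of $e_x\J e_y$. In that case $x$ and $y$ have the same size.

Part 1 of Theorem~\ref{thm:main} is proved in three steps.

\medskip
\noindent\textbf{Step 1.} Solve the relations which the braid relations impose on the components of the $\psi(b_s)$.

\medskip
\noindent\textbf{Step 2.} For $x$ of size 436, extract from the solution two subcategories of $\J_x$ of $SO(3)$ type.

\medskip
\noindent\textbf{Step 3.} Show that these generate a copy of $\F^{\Z_2}$, which is all of $\J_x$ by (F4).

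\section{Monoidal Classification}\label{sec:monoidal}

From now on we call the 24 left cells \emph{vertices}.

\begin{defn}
For vertices $x,y$ and $s\in D(y)\setminus D(x)$, let $[x,y]=e_x\psi(b_s)e_y$.
\end{defn}

By (F2) we have $t_w[x,y]=\sum_{z\in y}\mu(z,w)t_z$ for $w\in x$. So $[x,y]$ is the class of an object, and is independent of $s$. If $D(x)\subsetneq D(y)$ we call $[x,y]$ an \emph{arc}. If $D(x)$ and $D(y)$ are incomparable we call it an \emph{edge}. The symmetry of $\mu$ shows that the edge $[y,x]$ is dual to $[x,y]$.

Say that a vertex has \emph{type} $i|j$ if its descent set contains $i$ and not $j$. Let $X_{ij}$ be the sum of all edges from type $i|j$ to type $j|i$. Suppose that $D(x)$ contains neither of $i,j$ and $D(y)$ contains both. Then we set
\[ N^r_{ij}(x,y)=\sum[x,z_1][z_1,z_2]\cdots[z_{r-1},y],\]
where $z_1,z_2,\dots$ run over vertices of types $i|j$, $j|i,\dots$ alternately. The next lemma is a version of Stembridge's rules for $W$-graphs \cite{St}, with weights in $J$.

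\begin{lem}\label{lem:rules}
We have $X_{ij}=0$ if $m_{ij}=2$, and $X_{ij}X_{ji}=1$ if $m_{ij}=3$, and $(X_{ij}X_{ji})^2-3X_{ij}X_{ji}+1=0$ if $m_{ij}=5$. Here $1$ is the sum of the $e_x$ of type $i|j$. For $2\le r\le m_{ij}$ we have the relation
\[ R^r_{ij}(x,y):\qquad N^r_{ij}(x,y)=N^r_{ji}(x,y).\]
\end{lem}
\begin{proof}
The braid relation says that $b_ib_j$, or $b_ib_jb_i-b_i$, or $b_ib_jb_ib_jb_i-3b_ib_jb_i+b_i$, is symmetric in $i$ and $j$. Its components between vertices containing exactly one of $i,j$ give the first three statements. For $x,y$ as above, the $(x,y)$ component of an alternating product $b_ib_j\cdots$ with $n$ factors is $\sum_{r=1}^n(v+v^{-1})^{n-r}N^r_{ij}(x,y)$, where $N^1_{ij}(x,y)=[x,y]$. Now compare powers of $v+v^{-1}$.
\end{proof}

\subsection{$W$-graph calculations}

In any $J$-module, the sum of the ranks of the $e_x$ with $D(x)\supseteq I$ is the dimension of the space of $W_I$-invariants. For the 24-dimensional simple modules this is given by (F3). It is $12$ in type $A_1$, it is $6,4,2$ in types $A_1^2,A_2,I_2(5)$, and it is $2,1,1,0$ in types $A_1A_2,A_3,I_2(5)A_1,H_3$. By inclusion-exclusion, the $e_x$ with a given descent set have the following total rank, and all other totals are zero.
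\begin{equation}\label{eq:counts}
\begin{array}{c|cccccccccccc}
D&\V{1}&\V{2}&\V{3}&\V{12}&\V{13}&\V{14}&\V{23}&\V{24}&\V{34}&\V{124}&\V{134}&\V{234}\\\hline
\text{rank}&1&2&1&1&4&3&3&4&1&1&2&1
\end{array}
\end{equation}
Frobenius--Perron dimension defines a simple module in which every $e_x$ has rank one. So \eqref{eq:counts} also counts the vertices. We name vertices by their descent sets, with subscripts $a,b,c,d$ where needed. Let $A$, $B$, $C$ be the classes of $8$, $10$, $6$ vertices given by (F1).

\begin{lem}\label{lem:edges}
The non-zero edges form three squares $\V{13}_i-\V{14}_i-\V{24}_i-\V{23}_i-\V{13}_i$ for $i=a,b,c$, lying in $A,B,C$ respectively, together with the following tails:
\begin{align*}
A:&\quad \V{13}_a-\V{2}_a-\V{1},\qquad \V{24}_a-\V{134}_a-\V{234},\\
B:&\quad \V{13}_b-\V{2}_b,\qquad \V{24}_b-\V{134}_b,\qquad \V{23}_b-\V{13}_d-\V{124},\qquad \V{14}_b-\V{24}_d-\V{3},\\
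C:&\quad \V{13}_c-\V{12},\qquad \V{24}_c-\V{34}.
\end{align*}
We can identify the vertices of each class by invertible objects so that $[\V{13}_c,\V{23}_c]=[\V{14}_c,\V{24}_c]=\tau$ is a Fibonacci object, and all other edges in this list equal $1$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rules}, the descent sets at the ends of a non-zero edge differ by one of the exchanges
\[ \V{1}\leftrightarrow\V{2},\qquad\V{2}\leftrightarrow\V{3},\qquad\V{3}\leftrightarrow\V{4},\qquad\V{2}\leftrightarrow\V{13},\qquad\V{3}\leftrightarrow\V{24}.\]
Both $X_{34}$ and $X_{23}$ are perfect matchings by invertible objects. There are no vertices $\V{4}$ or $\V{123}$, so $X_{34}$ consists of edges $\V{3}-\V{24}_d$, $\V{13}_d-\V{124}$, and $\V{13}_i-\V{14}_i$, $\V{23}_i-\V{24}_i$ for $i=a,b,c$. The first two also belong to $X_{23}$. Its other edges must then be $\V{12}-\V{13}_c$, $\V{24}_c-\V{34}$, and $\V{2}_i-\V{13}_i$, $\V{24}_i-\V{134}_i$ for $i=a,b$.

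The matrix of dimensions of $X_{12}+X_{21}$ is symmetric with eigenvalues among $\pm\phi^{\pm1}$, and its non-zero entries are at least $1$. So each connected component has norm $\phi$. It is therefore a path of three invertible edges, or a single edge of dimension $\phi$. Among the vertices without descent $4$, the components are forced to have the form
\[ \V{1}-\V{2}_a-\V{13}_a-\V{23},\qquad \V{2}_b-\V{13}_b-\V{23}-\V{13},\qquad \V{13}-\V{23}.\]
The vertices with descent $4$ form three components of the complementary shape.

Every non-zero edge has dimension $1$ or $\phi$, so it stays within one class. Multiplication by the longest element of $W$ preserves $\mathbf{c}$ and the sizes of left cells, and complements descent sets. Hence exactly half of each class lies in the union of the connected sets
\[ \{\V{1},\V{2}_a,\V{13}_a,\V{14}_a\},\qquad\{\V{2}_b,\V{13}_b,\V{14}_b\},\qquad\{\V{12},\V{13}_c,\V{14}_c\},\qquad\{\V{13}_d,\V{124}\}.\]
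These must be grouped into sets of sizes $4,5,3$, and the second is connected to the third or the fourth. So the first lies in $A$, the second and fourth in $B$, and the third in $C$. The same argument applies to the other twelve vertices, and this gives the stated graph.

An object of dimension $\phi$ has principal graph $A_4$, so it is the product of a Fibonacci object and an invertible object. We can therefore normalise all edges except the three $[\V{14}_i,\V{24}_i]$, as the others form a forest. The relations $R^2_{13}(\V{24}_i,\V{13}_i)$ then give $[\V{24}_i,\V{14}_i]=[\V{23}_i,\V{13}_i]$.
\end{proof}

This graph has a \emph{mirror symmetry} $x\mapsto x'$, which complements descent sets and keeps subscripts. The set of relations $R^r_{ij}$ is preserved if we replace each $[x,y]$ by $[x,y]':=[y',x']$ and reverse all products. So every identity we derive has a mirror image. We name the following arcs:
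\begin{gather*}
p=[\V{1},\V{14}_a],\qquad \alpha=[\V{1},\V{13}_a],\qquad \beta=[\V{1},\V{13}_b],\qquad \gamma=[\V{1},\V{13}_c],\\
\epsilon=[\V{1},\V{12}],\qquad \delta=[\V{2}_b,\V{23}_c],\qquad \eta=[\V{12},\V{124}],\qquad \kappa=[\V{24}_d,\V{124}].
\end{gather*}
Thus $\beta,\beta',\delta,\eta$ go from $A$ to $B$, from $B$ to $A$, from $B$ to $C$, and from $C$ to $B$. Note that $\tau$ has the inverse $\tau-1$ in the fusion ring.

\begin{lem}\label{lem:arcs}
Every arc is a polynomial in $\tau,p,\beta,\beta',\delta,\eta$, and we have
\begin{equation}\label{eq:arcs}
\epsilon\tau=\beta\delta,\qquad p\beta=\beta+\epsilon\eta,\qquad \beta\beta'=p(1+p),\qquad \delta\tau\eta\delta\tau=\delta+\beta'\epsilon.
\end{equation}
\end{lem}
\begin{proof}
We apply the relations in the order below. Free subscripts take all possible values. We use that a sum, or a composable product, of non-zero objects is non-zero.
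\begin{enumerate}[(a)]
\item $R^2_{24}(\V{13}_i,\V{24}_j)$ gives $[\V{2}_b,\V{24}_d]=1$ and $[\V{2}_a,\V{24}_d]=[\V{2}_a,\V{24}_c]=[\V{2}_b,\V{24}_c]=0$. It also gives $[\V{2}_i,\V{24}_j]=[\V{13}_i,\V{134}_j]$ for $i,j\in\{a,b\}$.
\item $R^2_{14}(\V{2}_b,\V{14}_j)$ gives $[\V{2}_b,\V{24}_a]=[\V{2}_b,\V{24}_b]=0$. The mirror image and (a) give $[\V{2}_a,\V{24}_b]=0$. Then $R^2_{14}(\V{2}_a,\V{14}_j)$ gives $[\V{1},\V{14}_b]=[\V{1},\V{14}_c]=0$ and $[\V{2}_a,\V{24}_a]=1+p$. By (a) we have $p'=p$.
\item $R^2_{24}(\V{1},\V{24}_j)$ gives $[\V{1},\V{134}_a]=1$ and $[\V{1},\V{134}_b]=0$.
\item $R^2_{13}(\V{2}_b,\V{13}_j)$ gives $[\V{2}_b,\V{23}_a]=[\V{2}_b,\V{23}_b]=[\V{2}_b,\V{124}]=0$ and $[\V{2}_b,\V{12}]=\delta\tau$.
\item $R^2_{13}(\V{2}_a,\V{13}_j)$ and $R^2_{23}(\V{1},\V{23}_j)$ together give
\[ [\V{1},\V{13}_d]=0,\quad [\V{2}_a,\V{23}_a]=\alpha,\quad [\V{2}_a,\V{23}_b]=[\V{2}_a,\V{124}]=\beta,\quad [\V{2}_a,\V{23}_c]=[\V{2}_a,\V{12}]=\gamma\tau.\]
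\item $R^2_{24}(\V{13}_i,\V{124})$ gives $[\V{14}_i,\V{124}]=\beta,0,\eta$ for $i=a,b,c$.
\item $R^2_{13}(\V{24}_i,\V{13}_d)$ gives $[\V{24}_i,\V{124}]=0,1,0$ for $i=a,b,c$, and $\kappa'=\kappa$.
\item $R^2_{14}(\V{2}_i,\V{124})$ gives $\kappa=\delta\tau\eta$ and $[\V{1},\V{124}]+\gamma\tau\eta=0$. Both terms of this sum must vanish.
\item $R^3_{23}(\V{1},\V{23}_a)$ reads $1=\alpha^2+1$, so $\alpha=0$. Then $R^3_{23}(\V{1},\V{23}_c)$ gives $\epsilon\tau=\beta\delta$.
\item The mirror images of (f) and (g) give the arcs from $\V{3}$ to the $\V{23}_i$ and the $\V{13}_i$. For $r=3,4,5$ the relations $R^r_{12}(\V{3},\V{12})$ then read
\[ \delta\tau=\eta'\tau,\qquad 0=\beta'\gamma\tau,\qquad (2+\kappa)\delta\tau=\eta'\tau^3+\beta'\epsilon.\]
So $\eta'=\delta$, and hence $\delta'=\eta$. As $\tau^3=1+2\tau$, we obtain the last equation of \eqref{eq:arcs}.
\end{enumerate}
Suppose $\gamma\neq0$. Then $\eta=0$ by (h) and $\beta'=0$ by (j), so $\delta=0$ by the equation just obtained. Now no non-zero arc leaves $B$. This is impossible, because the Frobenius--Perron module is an irreducible representation of $W$ by (F2). Hence $\gamma=0$, and likewise $\gamma'=0$.

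The two middle equations of \eqref{eq:arcs} are now $R^2_{24}(\V{1},\V{124})$ and $R^3_{34}(\V{1},\V{134}_a)$. We have computed all arcs which start at $\V{1},\V{2}_a,\V{2}_b$ or end at $\V{124}$. Every other arc is the mirror image of one of these.
\end{proof}

\begin{cor}\label{cor:four}
In each 24-dimensional simple $J$-module every $e_x$ has rank one. The four modules are distinguished by the scalars by which $\tau$ and $\eta\delta$ act, and these are the four solutions of
\[ \tau^2=1+\tau,\qquad \eta\delta\in\{1+\tau,\ 2+\tau\}.\]
In particular $d(\eta)d(\delta)=2+\phi$.
\end{cor}
\begin{proof}
The rank of $e_x$ is constant on each class, and equals one at $\V{1},\V{3},\V{12}$ by \eqref{eq:counts}. So the arcs act by scalars, once we choose a basis vector for each class. If one of $\beta,\beta',\delta,\eta$ acted by zero, then $A$ or $C$ would have no incoming arc or no outgoing arc, contradicting irreducibility. We can thus cancel in \eqref{eq:arcs}. With $t=\eta\delta$ we find
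\[ p=1+t/\tau,\qquad \beta\beta'=p(1+p),\qquad \tau^2t=1+\beta\beta'/\tau.\]
Eliminating $p$ and $\beta\beta'$ gives $(t-1-\tau)(t-2-\tau)=0$.

We can rescale the basis so that $\beta=\delta=1$. Then $(\tau,t)$ determines every arc, and so determines the representation of $W$. There are four representations, so all four solutions occur. The largest value of $t$ is the Frobenius--Perron dimension of $\eta\delta$.
\end{proof}

\subsection{Two subcategories of $SO(3)$ type}

Let $\Cc=\J_x$ for $x$ in the class $C$. This contains $\tau$, and the subcategory $\Pp=\langle\eta\bar\eta\rangle$.

\begin{lem}\label{lem:A9}
The principal graph of $\eta$ is $A_9$.
\end{lem}
\begin{proof}
Since $2+\phi=4\cos^2(\pi/10)$, the smaller of $d(\eta)$ and $d(\delta)$ is $2\cos(\pi/n)$ with $n\le10$. The cells in $B$ and $C$ have different sizes, so $n$ is even. For $n=4,6,8$ the square of this dimension is $2$, $3$, $2+\sqrt2$. None of these divides $(2+\phi)^2=5\phi^2$. So $n=10$, the two dimensions are equal, and the graph is $A_9$ or $D_6$.

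Let $\rho$ be the module with $\rho(\eta\delta)=\phi^2$, which we may take to be a $*$-representation. Then $\rho(\eta\bar\eta)\rho(\delta\bar\delta)=\phi^4$, so $\rho(\eta\bar\eta)$ is an algebraic unit. It is also the square of an eigenvalue of the graph. For $D_6$ these squares are $0$, $2+\phi$ and $3-\phi$, and none is a unit.
\end{proof}

Thus $\Pp$ has $SO(3)$ type fusion rules. Its simple objects are $\one,h,f,gh,g$, of dimensions $1,\phi^2,2\phi,\phi^2,1$, where $\eta\bar\eta=1+h$ and $h^2=1+h+f$. The only units among the squared eigenvalues of $A_9$ are $\phi^{\pm2}$. So the module $\rho$ in this proof satisfies $\rho(f)=0$.

\begin{lem}\label{lem:pu}
The category $\Cc$ is pseudo-unitary, and $\Pp$ is equivalent to the adjoint subcategory of $SU(2)_8$.
\end{lem}
\begin{proof}
We first show that $\tau$ has categorical dimension $\phi$, and not $-\phi^{-1}$. Let $R$ be the polynomial ring and $\{i,j\}=\{1,2\}$. An indecomposable Soergel bimodule with right descent $i$ is induced from a singular $(R,R^i)$-bimodule \cite{Wi}. Work modulo the lower cells, and modulo the bimodules with both right descents $1$ and $2$. Then the left $\J$-module $\bigoplus\J e_y$, over $y$ of type $i|j$, is realised by such singular bimodules.

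Tensor these on the right with $R$, regarded as a self-dual graded $(R^i,R^j)$-bimodule. By the formula in (F2) this introduces no grading shifts. It therefore commutes with the truncation defining the product of $\J$, and gives a $\J$-module functor, namely right multiplication by $X_{ij}$. The two bimodules $R$ are biadjoint by degree zero maps, and both circles have value $-2\cos(\pi/5)$ \cite{El}. Hence the same holds for $X_{12}$ and $X_{21}$ in $\J$. The edge $[\V{13}_c,\V{23}_c]$ is a whole component of $X_{12}$, so its squared norm is $\phi^2$. This shows that $\dim(\tau)=\phi$.

Categorical dimension defines one of the four modules of Corollary~\ref{cor:four}. It is not $\rho$, because $\dim(f)\ne0$. The only other module with $\tau=\phi$ is the Frobenius--Perron module, so $\Cc$ is pseudo-unitary. A pivotal category with the fusion rules of $\Pp$ is a quantum $SO(3)$ category \cite[Theorem A.3]{EO}, and the dimension of $h$ fixes the parameter.
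\end{proof}

It remains to see how the two subcategories sit together. This no longer involves Coxeter groups of type $H$.

\begin{prop}\label{prop:rec}
Let $\Cc$ be a pseudo-unitary fusion category of dimension $120\phi^6$. Suppose it contains a Fibonacci object $\tau$ and a copy $\Pp$ of the adjoint subcategory of $SU(2)_8$. Then $\Cc\simeq\F^{\Z_2}$.
\end{prop}
\begin{proof}
We begin by showing that $g\tau\cong\tau g$. As $\tau\notin\Pp$, Frobenius reciprocity shows that the objects $y\tau$, for $y\in\Pp$ simple, are simple and distinct. The same is true of the objects $\tau z$.

Suppose that $y\tau\cong\tau z$ only when $y=z=\one$. For simple objects of $\Pp$ we then have
\[ \langle y_1\tau z_1,y_2\tau z_2\rangle=\langle\bar y_2y_1\tau,\tau z_2\bar z_1\rangle=\langle y_1,y_2\rangle\langle z_1,z_2\rangle.\]
So the 25 objects $y\tau z$ are distinct simple objects outside $\Pp$. Now $\dim\Pp=10\phi^2$, and the squared dimension of any simple object is totally positive. Applying a Galois automorphism with $\sqrt5\mapsto-\sqrt5$ gives
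\[ 10\phi^{-2}+100\phi^{-6}\le120\phi^{-6},\]
which says $\phi^4\le2$ and is false. Hence $y\tau\cong\tau z$ for some simple $y\ne\one$. Some power $y^n$ contains $g$, and $y^n\tau\cong\tau z^n$. Comparing simple summands gives $g\tau\cong\tau g$.

The subcategory $\langle g\rangle$ is $\operatorname{Rep}(\Z_2)$. By Lemma~\ref{lem:aut} it acts trivially on $\langle\tau\rangle$ by conjugation, so $\langle g,\tau\rangle\simeq\langle g\rangle\boxtimes\Fib$. Let $\Cc'$ be the category of bimodules in $\Cc$ over the algebra $\one\oplus g$. It is pseudo-unitary of dimension $120\phi^6$. The bimodules lying in $\langle g\rangle$ form a copy $\langle\sigma\rangle$ of $\operatorname{Vec}(\Z_2)$. Those lying in $\langle g,\tau\rangle$ include a Fibonacci object $\tau_2$ which commutes with $\sigma$.

The de-equivariantization of $\Pp$ is the even part of $D_6$. This is $\Fib\boxtimes\Fib$, with $\Z_2$ exchanging the factors \cite[Section 7]{KO}. So the bimodules lying in $\Pp$ form $(\Fib\boxtimes\Fib)\rtimes\langle\sigma\rangle$. We obtain commuting Fibonacci objects $\tau_1,\tau_3\in\Cc'$ which are exchanged by conjugation with $\sigma$.

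We apply Theorem~\ref{thm:HL} to $\tau_1,\tau_2,\tau_3$. The diagram is invariant under $\sigma$, so it is $A_1^3$ or $A_3$. The first would give a fusion subcategory of dimension $5\sqrt5\phi^3$, which does not divide $120\phi^6$. Hence the $\tau_i$ generate $\F$. This subcategory is normalised by $\sigma$ and does not contain it, so $\F\rtimes\Z_2\subseteq\Cc'$. Both sides have dimension $120\phi^6$, so they are equal. Finally, $\Cc$ is the category of bimodules in $\Cc'$ over $\one\oplus\sigma$, which is $\F^{\Z_2}$.
\end{proof}

By (F4) and Lemma~\ref{lem:pu}, the proposition applies to $\J_x$ for $x$ of size 436. All the $\J_x$ are Morita equivalent, so part 1 of Theorem~\ref{thm:main} follows.

\section{The Drinfeld Centre}\label{sec:centre}

We now know that $\Zc(\J_x)\simeq\Zc(\F\rtimes\Z_2)$. We first find the simple objects of $\Zc(\F)$. As in \cite{MW}, we do so by factoring the Gram matrix of the induction functor $I\colon\F\to\Zc(\F)$.

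Let $x_1,\dots,x_5$ be the objects $\one,\ \tau_1,\ \tau_1\tau_3,\ \tau_1\tau_2,\ \tau_1\tau_3\tau_2$. Three irreducible characters of the Hecke algebra $K(\F)\otimes\mathbb{C}$ are shown below on the left. The characters $(1^4)$ and $(21^2)$ are the Galois conjugates of $(4)$ and $(31)$. On the right is the matrix
$G_{ij}=\langle I(x_i),I(x_j)\rangle=\sum_w\langle T_wx_i,x_jT_w\rangle=\sum_\chi\chi(x_i)\chi(x_j)$.
\[
\begin{array}{c|ccccc}
&x_1&x_2&x_3&x_4&x_5\\\hline
(4)&1&\phi&\phi^2&\phi^2&\phi^3\\
(31)&3&\phi^2&\phi^{-1}&\phi&-\phi\\
(2^2)&2&1&3&-1&0
\end{array}
\qquad\qquad
G=\begin{pmatrix}24&12&6&4&1\\12&11&8&7&3\\6&8&19&6&9\\4&7&6&11&8\\1&3&9&8&21\end{pmatrix}
\]

For $Z\in\Zc(\F)$ put $m_i=\langle Z,I(x_i)\rangle$ and $\lambda=d(Z)/\dim\F$. The function $y\mapsto\langle Z,I(y)\rangle$ is a linear combination of the characters, in which $(4)$ has coefficient $\lambda$. Checking on each of the five characters, we find
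\begin{equation}\label{eq:lambda}
60\lambda=(9-4\sqrt5)m_1+(10\sqrt5-21)m_2+(6-2\sqrt5)m_3+(15-4\sqrt5)m_4+4\sqrt5\,m_5.
\end{equation}
So every simple object occurs in some $I(x_i)$, and $m_4,m_5$ are determined by $\lambda,m_1,m_2,m_3$. For simple $Z$ the number $1/\lambda$ is an algebraic integer \cite[Proposition 8.14.6]{EGNO}. The twists $\theta$ of the simple objects satisfy
\begin{equation}\label{eq:twist}
\sum_Zm_i\lambda\theta=0\qquad\text{for } i\ne1,
\end{equation}
since this sum is the first Frobenius--Schur indicator of $x_i$ \cite[Theorem 4.1]{NS}.

\begin{lem}\label{lem:29}
The category $\Zc(\F)$ has 29 simple objects, with the following invariants, where $\zeta=e^{4\pi i/5}$.
\[
\begin{array}{c|c|c|c}
\text{number}&(m_1,\dots,m_5)&\lambda&\text{twists}\\\hline
1&(1,0,0,0,0)&\phi^{-6}/60&1\\
1&(3,1,0,0,0)&\phi^{-2}/15&1\\
1&(2,1,1,0,0)&1/20&1\\
1&(3,2,1,1,0)&\phi^{2}/15&1\\
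1&(1,1,1,1,1)&\phi^{6}/60&1\\\hline
2&(0,1,0,1,0)&\phi^{-1}/5&\zeta^{\pm1}\\
2&(0,1,2,1,1)&\phi/5&\zeta^{\pm1}\\\hline
2&(0,0,1,0,0)&\phi^{-2}/15&\zeta^{\pm2}\\
2&(0,0,1,0,1)&\phi^{2}/15&\zeta^{\pm2}\\
1&(0,0,2,0,1)&1/5&1\\\hline
5&(0,0,0,1,1)&1/4&\text{with sum }1\\
10&(0,0,0,0,1)&\sqrt5/15&\text{with sum }-\sqrt5
\end{array}
\]
\end{lem}
\begin{proof}
Objects of the centre are modules over the tube algebra $\bigoplus_{y,z,w}\Hom(yw,wz)$ \cite{Iz}. The twist is given by the rotation element, and $\lambda$ is the value of the canonical trace on a minimal idempotent. The tube algebra of $\langle\tau_1,\tau_3\rangle=\Fib\boxtimes\Fib$ is a subalgebra of that of $\F$, compatibly with the rotation and the trace. So induction of modules preserves $\theta$ and $\lambda$.

The centre of $\Fib$ has simple objects $\one,S,+,-$. Their twists are $1,1,\zeta,\zeta^{-1}$, and $\sqrt5\lambda=\phi^{-1},\phi,1,1$. Here $\one$ induces to $\one\oplus S$, the Fibonacci object induces to the sum of $S$, $+$ and $-$, and $S$ belongs to the character $\tau\mapsto-\phi^{-1}$. Write $L(Y,Y')\in\Zc(\F)$ for the object induced from $Y\boxtimes Y'$. Then
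\[ I(x_2)=\bigoplus_{Y\in\{S,\pm\},\ Y'\in\{\one,S\}}L(Y,Y'),\qquad I(x_3)=\bigoplus_{Y,Y'\in\{S,\pm\}}L(Y,Y').\]

The endomorphism algebra of $I(\one)$ is the Hecke algebra. Its summands correspond to the characters $(4),(31),(2^2),(21^2),(1^4)$. They have $m_1=\chi(1)$ and twist $1$, and their values of $\lambda$ are the weights in $\sum_\chi\lambda_\chi\chi(y)=\langle\one,y\rangle$. Their multiplicities in $L(S,\one)\oplus L(S,S)$ are the dimensions $0,1,1,2,1$ of the $(-\phi^{-1})$-eigenspace of $\tau_1$. Their multiplicities in $L(S,S)$ are the dimensions $0,0,1,1,1$ of the joint eigenspace of $\tau_1$ and $\tau_3$. These account for all of $G_{12}$ and $G_{13}$. Using \eqref{eq:lambda} we get the first block of the table.

The rest of $I(x_2)$ has an endomorphism algebra of dimension $11-7=4$. So the four objects $L(\pm,\one)$, $L(\pm,S)$ are simple and distinct. We have $I(\tau_3)\cong I(\tau_1)$, since all characters agree on $\tau_1$ and $\tau_3$. Comparing $\lambda$ and $\theta$ gives $L(S,\pm)\cong L(\pm,S)$. Each of these thus occurs at least twice in $I(x_3)$, which accounts for all of $G_{23}$. This gives the second block.

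The four remaining summands $L(\pm,\pm)$ of $I(x_3)$ have $m_1=m_2=0$ and $\lambda=1/5$. By \eqref{eq:lambda} each has multiplicities $(0,0,2,0,1)$. By their twists, $L(+,+)$ and $L(-,-)$ are disjoint from the other summands. So each has a two-dimensional endomorphism algebra, and splits into two simple objects with $m_3=1$.

Next let $u=\tau_2\tau_1\tau_3\tau_2$, so that $\tau_1u\cong u\tau_3$ and $\tau_3u\cong u\tau_1$. Tensoring with $u$ on either side is fully faithful on $\Fib\boxtimes\Fib$. Hence there is a monoidal auto-equivalence $\Phi$ exchanging the two factors, with a multiplicative natural isomorphism $U_y\colon yu\to u\Phi(y)$. View $U=U_{x_3}$ as an element of the tube algebra. It satisfies $tU=U\Phi(t)\ne0$ for every non-zero $t$ in the $(x_3,x_3)$ corner of the subalgebra. Taking for $t$ the idempotent of $+\boxtimes-$ shows that $\langle L(+,-),L(-,+)\rangle\ne0$. As both objects have $m_3=2$, they are simple and isomorphic. This gives the third block.

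All remaining simple objects have $m_1=m_2=m_3=0$. Subtracting the known rows from $G$ leaves $\sum m_4^2=5$ and $\sum m_5^2=15$. If $m_4>0$, then integrality of $1/\lambda$ forces $45m_4^2-16(m_5-m_4)^2$ to divide $720$. As $m_4\le2$ and $m_5\le3$, this only happens for $m_5=m_4$, and then $\lambda=m_4/4$. If $m_4=0$, then $1/\lambda=3\sqrt5/m_5$, so $m_5\in\{1,3\}$. Equation \eqref{eq:twist} for $i=4,5$ now gives
\[ \sum_{m_4>0}m_4^2\theta=1,\qquad\sum_{m_4=0}m_5^2\theta=-\sqrt5,\]
where the coefficients add up to $5$ and $10$ respectively. The twists have modulus one, so the decompositions $5=4+1$ and $10=9+1$ are impossible. All these multiplicities therefore equal one, which gives the last block.
\end{proof}

\begin{lem}\label{lem:17}
Exactly 17 simple objects of $\Zc(\F)$ are fixed by $\sigma$.
\end{lem}
\begin{proof}
The 14 objects in the first three blocks are determined by $(\lambda,\theta)$, so they are fixed. At least one of the five objects with $\lambda=1/4$ is fixed. The number $\sqrt5/2$ is not an algebraic integer, so at least one of the last ten objects is fixed, and hence at least two are.

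The object $I(x_5)$ is multiplicity free. It contains the whole last block, and six of the first 14 objects. So it suffices to show that it has at most nine fixed summands. Their number is the trace of the involution $\sigma$ on the commutative algebra
\[ \End(I(x_5))=\bigoplus_{w,z\in S_4}\Hom(x_5T_w,T_z)\otimes\Hom(T_z,T_wx_5).\]
This trace is at most the total dimension of the summands for which both $w$ and $z$ are fixed by $\sigma$.

Put $r=s_1s_3$ and $s=s_2$ in $S_4$, so that $x_5=T_{rs}$. The fixed elements are $1,r,s,rs,sr,rsr,srs$ and $w_0$. Using $T_s^2=1+T_s$ and $T_r^2=1+T_1+T_3+T_r$, we find that $\langle x_5T_w,T_wx_5\rangle=1,0,0,1,1,1,1$ for the first seven. For $w=w_0$, both products equal the sum of the eight distinct objects $T_{w_0yy'}$ with $y\in\{1,s_1,s_3,r\}$ and $y'\in\{1,s\}$. Four of these are fixed. The trace is therefore at most $5+4=9$.
\end{proof}

The centre of $\F\rtimes\Z_2$ is the equivariantization of a braided $\Z_2$-crossed extension of $\Zc(\F)$ \cite{GNN}. The non-trivial component of this extension has as many simple objects as $\Zc(\F)$ has fixed simple objects \cite{Bi}, and all of them are fixed by $\sigma$. On equivariantizing, each fixed object gives two simple objects and each free orbit gives one. By Lemmas~\ref{lem:29} and \ref{lem:17}, the rank of $\Zc(\J_x)$ is
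\[ 2\cdot17+\frac{29-17}{2}+2\cdot17=74.\]
This proves part 2 of Theorem~\ref{thm:main}.

\begin{thebibliography}{MMMTZ23}
\bibitem[Alv87]{Al87} D. Alvis. The left cells of the Coxeter group of type $H_4$. \emph{J. Algebra} 107, 1987.
\bibitem[Alv08]{Al08} D. Alvis. Subrings of the asymptotic Hecke algebra of type $H_4$. \emph{Experiment. Math.} 17, 2008.
\bibitem[AL82]{AL} D. Alvis and G. Lusztig. The representations and generic degrees of the Hecke algebra of type $H_4$. \emph{J. Reine Angew. Math.} 336, 1982.
\bibitem[BFO09]{BFO} R. Bezrukavnikov, M. Finkelberg and V. Ostrik. On tensor categories attached to cells in affine Weyl groups, III. \emph{Israel J. Math.} 170, 2009.
\bibitem[Bis20]{Bi} M. Bischoff. The rank of $G$-crossed braided extensions of modular tensor categories. \emph{Contemp. Math.} 747, 2020.
\bibitem[CE21]{CE} D. Copeland and C. Edie-Michell. Classification of pivotal tensor categories with fusion rules related to $SO(4)$. arXiv:2112.11633.
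\bibitem[EM19]{EM} C. Edie-Michell. A complete classification of unitary fusion categories tensor generated by an object of dimension $\frac{1+\sqrt5}{2}$. arXiv:1904.08909.
\bibitem[Eli16]{El} B. Elias. The two-color Soergel calculus. \emph{Compos. Math.} 152, 2016.
\bibitem[EW21]{EW} B. Elias and G. Williamson. Relative hard Lefschetz for Soergel bimodules. \emph{J. Eur. Math. Soc.} 23, 2021.
\bibitem[EGNO15]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik. \emph{Tensor categories}. AMS, 2015.
\bibitem[EO18]{EO} P. Etingof and V. Ostrik. On semisimplification of tensor categories. arXiv:1801.04409.
\bibitem[GP00]{GP} M. Geck and G. Pfeiffer. \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}. Oxford University Press, 2000.
\bibitem[GNN09]{GNN} S. Gelaki, D. Naidu and D. Nikshych. Centers of graded fusion categories. \emph{Algebra Number Theory} 3, 2009.
\bibitem[HL26]{HL} H. He and Z. Liu. Coxeter rigidity and ADE classification of Fibonacci-generated tensor categories. arXiv:2610.41811.
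\bibitem[Izu00]{Iz} M. Izumi. The structure of sectors associated with Longo--Rehren inclusions I. \emph{Comm. Math. Phys.} 213, 2000.
\bibitem[IMP13]{IMP} M. Izumi, S. Morrison and D. Penneys. Fusion categories between $\mathcal{C}\boxtimes\mathcal{D}$ and $\mathcal{C}*\mathcal{D}$. arXiv:1308.5723.
\bibitem[KO02]{KO} A. Kirillov, Jr. and V. Ostrik. On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories. \emph{Adv. Math.} 171, 2002.
\bibitem[Liu15]{Liu} Z. Liu. Composed inclusions of $A_3$ and $A_4$ subfactors. \emph{Adv. Math.} 279, 2015.
\bibitem[Lus94]{Lu94} G. Lusztig. Exotic Fourier transform (with an appendix by G. Malle). \emph{Duke Math. J.} 73, 1994.
\bibitem[Lus14]{Lu03} G. Lusztig. \emph{Hecke algebras with unequal parameters}. Revised version, arXiv:math/0208154v2.
\bibitem[MMMTZ23]{MMMTZ} M. Mackaay, V. Mazorchuk, V. Miemietz, D. Tubbenhauer and X. Zhang. Simple transitive 2-representations of Soergel bimodules for finite Coxeter types. \emph{Proc. Lond. Math. Soc.} 126, 2023.
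\bibitem[MW17]{MW} S. Morrison and K. Walker. The center of the extended Haagerup subfactor has 22 simple objects. \emph{Internat. J. Math.} 28, 2017.
\bibitem[NS07]{NS} S.-H. Ng and P. Schauenburg. Frobenius--Schur indicators and exponents of spherical categories. \emph{Adv. Math.} 211, 2007.
\bibitem[Ost11]{Os} V. Ostrik. Tensor categories attached to exceptional cells in Weyl groups. arXiv:1108.3060.
\bibitem[RT23]{RT} L. Rogel and U. Thiel. The center of the asymptotic Hecke category and unipotent character degrees. Preprint, 2023.
\bibitem[Ste08]{St} J. Stembridge. Admissible $W$-graphs. \emph{Represent. Theory} 12, 2008.
\bibitem[Wil11]{Wi} G. Williamson. Singular Soergel bimodules. \emph{Int. Math. Res. Not.}, 2011.
\end{thebibliography}
\end{document}
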